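\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}

\title{How many of the Catalan-many pencils are real?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general curve of genus $2k$ has $C_k$ pencils of degree $k+1$, where $C_k$ is the Catalan number. We study how many of them are real as the curve ranges over a topological type of real curves with real points. The maximum is always $C_k$. For separating curves with one oval the minimum is $\binom{k}{\lfloor k/2\rfloor}$. This comes from a signed count, refined by a winding number, that is constant under deformation. For the other types the minimum is $0$ or $1$, as parity dictates, except possibly for separating types with few ovals in genus $2$ modulo $4$. In particular, the answer is complete when the genus is divisible by $4$.
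\end{abstract}

\maketitle

\subsection*{Introduction}
Let $g=2k$. A general complex curve of genus $g$ has exactly
\[ C_k=\frac1{k+1}\binom{2k}{k} \]
pencils of degree $k+1$, and none of lower degree. We call a curve \emph{general} if it has exactly this many. If a general curve $X$ is real, then conjugation permutes these pencils, and we write $N(X)$ for the number of real ones. Throughout, real curves are assumed to have real points. Their moduli space has one component for each \emph{topological type}. The type records the number $s\ge1$ of ovals, and whether the ovals separate the complex curve.

\begin{question}
What are the least and the greatest value of $N(X)$ on a given topological type?
\end{question}

This is the real counterpart of Castelnuovo's count. It includes the real Brill--Noether problem for pencils in even genus, which asks whether $N(X)$ can vanish. That problem goes back to Gross and Harris \cite{GH}, who treated genus $4$, and was taken up by Chaudhary \cite{Cha}. Cools and Coppens \cite{CC} used chains of loops to construct real curves with $N(X)=C_k$, and others with $N(X)=\binom{k}{\lfloor k/2\rfloor}$. Lieblich and Osserman \cite{LO} transferred examples of Eremenko and Gabrielov \cite{EG1,EG2} from rational curves to smooth curves. Among these are curves with $N(X)=0$ for even $k$. Coppens and Huisman \cite{CH} studied which winding numbers along the ovals occur on some general curve of a given type.

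Much less is known about all curves of a type. We are aware of two lower bounds. The first is the congruence $N(X)\equiv C_k \pmod 2$, which forces a real pencil when $k+1$ is a power of $2$. The second follows from a theorem of Gabard \cite{Gab}: a separating curve with one oval has $N(X)\ge1$. Our first result replaces Gabard's single pencil by exponentially many. The \emph{winding number} of a real pencil on such a curve is the absolute value of the degree of the induced map from the oval to $\PP^1(\RR)$.

\begin{mainthm}\label{thm-count}
Let $X$ be a general separating real curve of genus $2k$ with one oval, and let $0\le j\le k/2$. The real pencils on $X$ of degree $k+1$ and winding number $k+1-2j$ carry natural signs, whose sum is
\[ \binom kj-\binom k{j-1}. \]
In particular, there are at least this many of them.
\end{mainthm}

Gabard's pencil is the case $j=0$. Our second result says that the bound obtained by summing over $j$ is sharp, and that this type is exceptional.

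\begin{mainthm}\label{thm-range}
Fix a topological type of genus $2k$ with $s\ge1$ ovals, and let $X$ range over the general curves of that type.
\begin{enumerate}
\item[(a)] The maximum of $N(X)$ is $C_k$.
\item[(b)] If the type is separating and $s=1$, then the minimum is $\binom{k}{\lfloor k/2\rfloor}$.
\item[(c)] Suppose that the type is not the one in \textup{(b)}. Suppose also that it is non-separating, or that $k$ is even, or that $s$ exceeds the largest power of $2$ that is at most $k$. Then the minimum is $1$ if $k+1$ is a power of $2$, and $0$ otherwise.
\end{enumerate}
\end{mainthm}

Thus the question is settled for all types when $4$ divides $g$. In every even genus it is settled for non-separating curves, for curves with $g+1$ ovals, and for curves with one oval. We do not determine the minimum for the remaining separating types. The first of these has $g=10$ and $s=3$.

\subsection*{Proof idea}
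We follow the plan by which Draisma and Vargas \cite{DV} bound the tree gonality of a metric graph, and which Vargas \cite{Var} extends to a count of tropical morphisms. They begin where the morphisms can be written down, and travel through moduli space along a path that avoids all degenerations of codimension $2$. At each wall, signs of determinants show that morphisms cannot simply vanish.

We carry out this plan in the moduli space of real curves. The starting point is a complex curve glued to its conjugate. At a wall two real pencils appear or disappear, and their Jacobian determinants have opposite signs. Sorting the pencils by winding number is what makes the count useful. Winding numbers can jump only when a base point appears, and this happens in codimension $2$. The equation whose Jacobian we use is the one in Gabard's proof.

Signed real counts go back to Eremenko and Gabrielov \cite{EG1} and Welschinger \cite{Wel}. The closest relative of Theorem~\ref{thm-count} concerns rational functions with $k$ prescribed conjugate pairs of critical points. There the lower bound $\binom{k}{\lfloor k/2\rfloor}$ is a special case of a theorem of Mukhin and Tarasov \cite{MT}; see also Levinson and Purbhoo \cite{LP}.

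The extremal curves are assembled from two kinds of blocks. The new one is an elliptic curve with three points, on which every pair of pencils of a certain kind is non-real. Iterating it leaves a single real solution.

\subsection*{Organization of article}
Section~\ref{sec-background} collects what we need about real curves and limit linear series. Section~\ref{sec-signs} defines the signs. Section~\ref{sec-examples} illustrates the count in low genus. Section~\ref{sec-deformation} proves Theorem~\ref{thm-count} and part (b) of Theorem~\ref{thm-range}. Section~\ref{sec-constructions} builds the curves needed for parts (a) and (c). The case $k=1$ is trivial, so we assume that $k\ge2$.

\section{Background}\label{sec-background}

\subsection{Real curves}
A real curve is a complex curve $X$ with an antiholomorphic involution $\sigma$. For smooth $X$ the components of the fixed locus are the \emph{ovals}. A non-separating curve has $s\le g$. A separating curve has $s\le g+1$ and $s\equiv g+1\pmod 2$. A real elliptic curve has one or two ovals, and is separating exactly when it has two. A pencil is \emph{real} if $\sigma$ permutes its members. General curves are open and dense in each topological type.

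Let $X_0$ be a real nodal curve of compact type, so that its dual graph is a tree. Call a component \emph{real} if $\sigma$ preserves it. Suppose that every real component has real points, and that $\sigma$ preserves both branches at every real node. Smoothing a real node merges two ovals. Hence, if the real components have $s_1,s_2,\dots$ ovals, then a real smoothing of $X_0$ has
\begin{equation}\label{eq-ovals}
s=1+\sum_i(s_i-1)
\end{equation}
ovals. It is separating if and only if all real components are.

\subsection{Pencils with prescribed ramification}
A pencil has \emph{index at least $a$} at $p$ if one of its members contains $ap$. Write $V_a$ for the irreducible representation of $\mathrm{SL}_2$ of dimension $a$. Recall that $V_a\otimes V_b=V_{|a-b|+1}\oplus V_{|a-b|+3}\oplus\dots\oplus V_{a+b-1}$.

\begin{thm}[{\cite[Theorem 4.5]{EH}, \cite{Oss}}]\label{thm-pointed}
Let $(C;p_1,\dots,p_n)$ be a general pointed curve of genus $h$, and let $a_1,\dots,a_n\ge1$. Consider the scheme of pencils of degree $d$ with index at least $a_i$ at each $p_i$. It is empty if $2d<h+2+\sum(a_i-1)$. If
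\begin{equation}\label{eq-rho}
2d=h+2+\sum(a_i-1),
\end{equation}
then it is finite and reduced, and its cardinality is the dimension of the space of invariants in $V_2^{\otimes h}\otimes V_{a_1}\otimes\dots\otimes V_{a_n}$.
\end{thm}

The first statement implies that the pencils in the second have no base points, and have index exactly $a_i$ at $p_i$. From now on a pointed curve is \emph{general} if the theorem holds for it in all degrees $d\le g+1$. This holds on a dense Zariski open set, so it can be arranged by an arbitrarily small real perturbation.

\subsection{Limit pencils}
Let $X_0$ be a curve of compact type and genus $2k$ whose components, marked at the nodes, are general. By additivity of the Brill--Noether number \cite{EH}, every limit linear series of rank $1$ and degree $k+1$ on $X_0$ is refined. After removing base points at the nodes, such a series amounts to the following data, which we call a \emph{limit pencil}:
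\begin{itemize}
\item a positive integer at each node, called its \emph{label};
\item on each component, a pencil satisfying \eqref{eq-rho} whose indices at the nodes are the labels.
\end{itemize}
Summing the numbers in Theorem~\ref{thm-pointed} over all labels gives the dimension of the invariants in $V_2^{\otimes 2k}$. So there are $C_k$ limit pencils.

We use the same definition for a curve with one marked smooth point, which also receives a label. If that curve has genus $h$, then the number of limit pencils with label $a$ at the marked point is the multiplicity of $V_a$ in $V_2^{\otimes h}$. This is $0$ for $a>h+1$, and $1$ for $a=h+1$. On a real curve, we call a limit pencil \emph{real} if it is fixed by $\sigma$.

\begin{lm}[real smoothing]\label{lm-smoothing}
Let $X_0$ be as above, and real. For every general real curve $X$ close enough to $X_0$, the number $N(X)$ equals the number of real limit pencils on $X_0$.
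\end{lm}

\begin{proof}
Let $B$ be the base of the versal deformation of $X_0$. By \cite[Theorems 3.3 and 3.4]{EH}, the refined limit series on the fibres form a space $G\to B$ all of whose components have dimension at least $\dim B$. The involution $\sigma$ acts on $G$; see \cite{LO}. The fibre over the origin consists of $C_k$ points, so $G\to B$ is open at each of them.

Choose disjoint neighbourhoods of these points that are permuted by $\sigma$. Every smooth curve near $X_0$ has a pencil in each neighbourhood. A general one has exactly one in each, and no others. Hence $\sigma$ permutes its pencils in the same way as it permutes the limit pencils.
\end{proof}

\section{Winding numbers and signs}\label{sec-signs}

In this section $X$ is separating, of genus $2k$, with one oval. The oval cuts $X$ into halves $X^+$ and $\sigma X^+$, each of genus $k$. We orient the oval as the boundary of $X^+$.

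\subsection{The equation for a real pencil}
A real pencil of degree $k+1$ without base points is given by a map $f\colon X\to\PP^1$ with $f\circ\sigma=1/\bar f$. The oval maps to the unit circle. Suppose that the winding number $\delta$ is positive. Replacing $f$ by $1/f$ if necessary, we let the oval wind positively. Then $f$ is unique up to an automorphism of the open unit disc $\Delta$. For $c\in\Delta$ put
\[ D_+(c)=f^{-1}(c)\cap X^+,\qquad D_-(c)=f^{-1}(1/\bar c)\cap X^+ . \]
These are disjoint divisors in the interior of $X^+$, and $f^{-1}(c)=D_+(c)+\sigma D_-(c)$. By the argument principle their degrees differ by $\delta$. So
\begin{equation}\label{eq-degrees}
\deg D_+=k+1-j,\qquad \deg D_-=j,\qquad \delta=k+1-2j .
\end{equation}

As there is only one oval, $H_1(X,\ZZ)=H_1(X^+,\ZZ)\oplus\sigma H_1(X^+,\ZZ)$. Hence $\Jac(X)$ is the product of two copies of the real torus
\[ \TT=H_1(X^+,\RR)/H_1(X^+,\ZZ), \]
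and $\sigma$ exchanges the factors. We identify $\TT$ with $\{x:\sigma x=-x\}$ via the first factor. We orient it by the intersection form, with the convention that gives the complex orientation on the Jacobian of a closed surface. Define
\[ \alpha\colon X^+\to\TT,\qquad \alpha(z)=[z-\sigma z], \]
and extend $\alpha$ additively to divisors.

\begin{lm}\label{lm-abel}
Let $D_+$ and $D_-$ be disjoint effective divisors in the interior of $X^+$, with degrees as in \eqref{eq-degrees} and $\delta>0$. They equal $D_+(c)$ and $D_-(c)$ for a real pencil of winding number $\delta$ and some $c\in\Delta$ if and only if $\alpha(D_+)=\alpha(D_-)$. The pencil is then unique.
\end{lm}

\begin{proof}
Put $D=D_++\sigma D_-$. The divisors $D$ and $\sigma D$ are disjoint, and the equation says that they are linearly equivalent. So it is necessary, and the pencil must be the one they span. Conversely, let $f$ have divisor $D-\sigma D$. Then $f\cdot\overline{f\circ\sigma}$ is constant, and it is positive on the oval. After scaling $f$ it equals $1$. The winding number is $\deg D_+-\deg D_-=\delta$.
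\end{proof}

\subsection{The space of real pencils}
Let $T_g$ be Teichm\"uller space, and let $Z\subset T_g$ be the locus of curves with a pencil of degree at most $k$. It is a closed analytic set of dimension at most $2g+2k-5=3g-5$. Over $T_g\setminus Z$, every pencil of degree $k+1$ is complete and has no base points. These pencils form a space $\cW$ that is proper over $T_g\setminus Z$. It is smooth of dimension $3g-3$ by \cite[Chapter XXI, Proposition 6.8]{ACG}.

Let $\cT$ be the Teichm\"uller space of the bordered surface $X^+$. Doubling identifies it with the fixed locus of an antiholomorphic involution of $T_g$, and it is a ball of real dimension $3g-3$; see \cite{Ear}. We fix an orientation of $\cT$ and put $\cT^\circ=\cT\setminus Z$.

The involution lifts to $\cW$. Its fixed locus is a manifold of dimension $3g-3$, whose points are the real pencils on curves in $\cT^\circ$. As there are no base points, the winding number is locally constant on this manifold. Let $\cW_\delta$ be the part where it equals $\delta$. The projection
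\[ \pi_\delta\colon\cW_\delta\to\cT^\circ \]
is proper. General curves are regular values, because their fibres in $\cW$ are reduced.

\begin{lm}[signs]\label{lm-sign}
For $\delta=k+1-2j>0$, the manifold $\cW_\delta$ has an orientation with the following property. Let $X$ be general, and let $f$ define a real pencil of winding number $\delta$. Let $z_0\in X^+$ be a point with $c=f(z_0)\in\Delta$ at which $f$ is unramified. Write $D_+(c)=z_0+E_+$ and $D_-(c)=E_-$. Then the local degree of $\pi_\delta$ at this pencil is the sign of the Jacobian determinant, at $(E_+,E_-)$, of the map
\begin{equation}\label{eq-F}
\begin{gathered}
F\colon\Sym^{k-j}X^+\times\Sym^jX^+\to\TT,\\
F(E_+,E_-)=\alpha(z_0)+\alpha(E_+)-\alpha(E_-).
\end{gathered}
\end{equation}
Here the symmetric powers carry their complex orientations.
\end{lm}

\begin{proof}
Consider the complex manifold of triples $(X,D,D')$, where $X\in T_g\setminus Z$ and $D,D'$ are disjoint effective divisors of degree $k+1$. It has dimension $(3g-3)+(g+2)$. The subscheme defined by $[D-D']=0$ is the bundle over $\cW$ of ordered pairs of distinct members of a pencil. So it is smooth of codimension $g$, and the Abel--Jacobi map $[D-D']$ is transverse to the zero section.

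This map is equivariant for the involution $(D,D')\mapsto(\sigma D',\sigma D)$ on triples and the involution $-\sigma$ on Jacobians. Transversality passes to the fixed loci. Let $\cP$ be the manifold of triples $(X,D_+,D_-)$ with $X\in\cT^\circ$ and $D_\pm$ disjoint interior divisors of degrees \eqref{eq-degrees}. It is open in the first fixed locus, via $D=D_++\sigma D_-$. Therefore
\[ \alpha(D_+)-\alpha(D_-)\colon\cP\to\TT \]
is a submersion along its zero set $\widetilde\cW$. Both $\cP$ and $\TT$ are oriented, hence so is $\widetilde\cW$. By Lemma~\ref{lm-abel}, $\widetilde\cW$ is a bundle over $\cW_\delta$ with fibre $\Delta$. The complex orientation of $\Delta$ now orients $\cW_\delta$.

Extend $z_0$ to a local section of the family of curves. For a fixed pencil, the point of $D_+(c)$ near $z_0$ depends holomorphically on $c$, with non-zero derivative. So the condition $z_0\in D_+$ defines a local section of $\widetilde\cW\to\cW_\delta$ that is compatible with the orientations. It identifies $\cW_\delta$ locally with the oriented zero set of $F$ in the space of triples $(X,E_+,E_-)$. The projection of this zero set to $\cT$ has local degree equal to the sign of the Jacobian of $F$ in $(E_+,E_-)$. All fibres involved have even dimension, so the order of the factors plays no role.
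\end{proof}

\begin{de}
The \emph{sign} of a real pencil of winding number $\delta>0$ on a general curve is the local degree of $\pi_\delta$ at that pencil.
\end{de}

\section{Examples}\label{sec-examples}

\begin{ex}[genus 4]
Here $C_2=2$. On a general separating curve with one oval, Theorem~\ref{thm-count} gives one real pencil of winding number $3$ and one of winding number $1$. So both pencils are real, and the canonical model lies on a hyperboloid. By Theorem~\ref{thm-range}, every other type contains curves without real pencils. Their canonical models lie on an ellipsoid.
\end{ex}

\begin{ex}[genus 6]\label{ex-six}
Here $C_3=5$. Glue a general pointed curve $Y$ of genus $3$ to its conjugate $\bar Y$. Since $V_2^{\otimes3}=V_4\oplus V_2\oplus V_2$, there is one limit pencil with label $4$, and there are $2\cdot2$ with label $2$. A limit pencil is real when its two halves are conjugate, so $1+2=3$ of the five are real.

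We will see that the labels become winding numbers, and that these three pencils all have sign $+1$. On other curves of the same type two more pencils become real. They have equal winding numbers, and if that number is positive, then their signs are opposite.
\end{ex}

\section{Deformation}\label{sec-deformation}

\subsection{Invariance}

\begin{prop}[deformation]\label{prop-invariance}
For $\delta>0$, the sum of the signs of the real pencils of winding number $\delta$ is the same for all general $X\in\cT$.
\end{prop}

\begin{proof}
The submanifold $\cT\subset T_g$ is totally real, so the real analytic set $Z\cap\cT$ has dimension at most $3g-5$. It has codimension at least $2$ in $\cT$, and therefore $\cT^\circ$ is connected. Thus $\pi_\delta$ is a proper map between oriented manifolds of equal dimension, with connected target. The sum in question is its degree.
\end{proof}

\subsection{The initial family}
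Let $(Y,y)$ be a general pointed curve of genus $k$, and let $X_0$ be obtained by gluing $Y$ to $\bar Y$ at $y$. Smooth the node as $zw=\tau$, with $\sigma(z,w)=(\bar w,\bar z)$ and $\tau>0$. The resulting curves are separating, with the single oval $|z|^2=\tau$. The half $X^+$ is a deformation of the complement of a small disc in $Y$. Put
\[ m_j=\binom kj-\binom k{j-1},\qquad 0\le j\le k/2 . \]
This is the multiplicity of $V_{k+1-2j}$ in $V_2^{\otimes k}$.

\begin{prop}[initial count]\label{prop-initial}
Let $X$ be a general curve of this kind that is close enough to $X_0$. For each $j$ it has exactly $m_j$ real pencils of winding number $k+1-2j$, all of sign $+1$. It has no other real pencils.
\end{prop}

\begin{proof}
A real limit pencil on $X_0$ is determined by its half on $Y$, and there are $m_j$ choices with label $\delta=k+1-2j$. By Lemma~\ref{lm-smoothing} we have $N(X)=\sum_jm_j$. So it suffices to exhibit, for each $j$, as many as $m_j$ distinct real pencils of winding number $\delta$ and sign $+1$.

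The $m_j$ pencils on $Y$ have degree $k+1-j$ and index $\delta$ at $y$. Choose $z_0\in Y$ at which none of them is ramified, and which lies in none of their members through $y$. For each of these pencils, the members through $z_0$ and through $y$ have the form
\[ z_0+E_+\qquad\text{and}\qquad \delta y+E_- . \]
The divisors $z_0$, $E_+$, $E_-$ and $y$ are pairwise disjoint. Let $u(z)=[z-y]\in\Jac(Y)$. Then $(E_+,E_-)$ is a zero of the holomorphic map
\[ F_0=u(z_0)+u(E_+)-u(E_-)\colon\ \Sym^{k-j}Y\times\Sym^jY\to\Jac(Y). \]
Near this point, the zero scheme of $F_0$ is the scheme of pencils with index at least $\delta$ at $y$. It is a reduced point by Theorem~\ref{thm-pointed}. So the differential of $F_0$ is invertible there. Being complex linear, it has positive real determinant.

We now compare $F_0$ with the map $F$ of \eqref{eq-F}. As $X_0$ has compact type, the Jacobians form a smooth family over its deformation space, with central fibre $\Jac(Y)\times\Jac(\bar Y)$. Let $z$ lie near $Y\setminus\{y\}$ and $z'$ near $\bar Y\setminus\{\bar y\}$. Twist $\mathcal O(z-z')$ by the divisor of the total space swept out by $Y$. This gives a holomorphic section of the family of Jacobians, which equals $[z-z']$ on smooth fibres and $([z-y],[\bar y-z'])$ on $X_0$.

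Identify $\TT$ with $\Jac(Y)$ through $H_1(X^+)=H_1(Y)$. This preserves orientations. By the previous paragraph, $\alpha$ converges to $u$ together with its derivatives, uniformly on compact subsets of $Y\setminus\{y\}$. Hence $F$ converges to $F_0$ in the same sense near each of our $m_j$ zeros.

By the implicit function theorem, each of them deforms to a zero of $F$ with positive Jacobian. Lemma~\ref{lm-abel} turns this zero into a real pencil of winding number $\delta$, whose sign is $+1$ by Lemma~\ref{lm-sign}. Distinct zeros give distinct pencils, because a pencil determines its member through $z_0$.
\end{proof}

\subsection{Proof of the signed count}

\begin{proof}[Proof of Theorem~\ref{thm-count} and Theorem~\ref{thm-range}\textup{(b)}]
By Proposition~\ref{prop-initial} the sum of the signs is $m_j$ on one general curve. By Proposition~\ref{prop-invariance} it is $m_j$ on all of them. The sum over $j$ telescopes, so
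\[ N(X)\ge\sum_{0\le j\le k/2}m_j=\binom{k}{\lfloor k/2\rfloor}. \]
The curves of Proposition~\ref{prop-initial} attain this bound.
\end{proof}

\section{Constructions}\label{sec-constructions}

We build real curves of compact type and apply Lemma~\ref{lm-smoothing}. All conditions that we impose on the components are open, so we may and do take the components to be general. If a real component has exactly one pencil with given labels, then that pencil is real. An elliptic component with at most two special points has at most one pencil with given labels. An elliptic tail has exactly one pencil, with label $2$.

\subsection{The rational block}
A \emph{rational block} is a real $\PP^1$ with conjugate elliptic tails attached at $e^{\pm i\theta}$, where $0<\theta<\pi$, and with marked points $0$ and $\infty$. It has genus $2$. Let $b$ and $b'$ be the labels at $0$ and $\infty$. The number of limit pencils on the block is the multiplicity of $V_{b'}$ in $V_2\otimes V_2\otimes V_b$. This is $2$ if $b=b'\ge2$, it is $1$ if $|b-b'|=2$ or $b=b'=1$, and it is $0$ otherwise. The next lemma is a variant of an example in \cite{EG2}.

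\begin{lm}\label{lm-rational}
Let $b=b'\ge2$. Both pencils are real if $\sin\theta<1/b$, and neither is real if $\sin\theta>1/b$.
\end{lm}

\begin{proof}
Such a pencil is given by $f=z^b(z-x)/(z-y)$, and it is real if and only if $x$ and $y$ are. The numerator of $f'/f$ is
\[ bz^2-\big((b-1)x+(b+1)y\big)z+bxy . \]
It vanishes at $e^{\pm i\theta}$ exactly when $xy=1$ and $(b-1)x+(b+1)y=2b\cos\theta$. So $(b-1)x$ and $(b+1)y$ are the roots of $t^2-2bt\cos\theta+b^2-1$. The discriminant is $4(1-b^2\sin^2\theta)$.
\end{proof}

We call the block \emph{narrow} if $\sin\theta<1/(g+1)$, and \emph{wide} if $\sin\theta>1/2$.

\subsection{The elliptic block}
Let $(E;P_+,P_-,Q)$ be a general elliptic curve with three points, with label $h$ at both $P_+$ and $P_-$. The possible labels at $Q$ are read off from
\[ V_2\otimes V_h\otimes V_h=V_{2h}\oplus\bigoplus_{m=1}^{h-1}V_{2m}^{\oplus2}. \]
There is one pencil with label $2h$, and there are two with label $2m$ for each $1\le m<h$. We show that all these pairs can be made non-real at once. We first solve a limiting problem on $\PP^1$. The polynomials that appear are the classical Pad\'e approximants to $\big(\frac{v+1}{v-1}\big)^h$.

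\begin{lm}\label{lm-pade}
Let $1\le m<h$. Consider pairs of monic polynomials $p$ and $r$, of degrees $m$ and $h-m$, that do not vanish at $-1$ and satisfy:
\begin{enumerate}
\item[(i)] the roots of $(v-1)^hp$ and the roots of $r$ have the same sum;
\item[(ii)] the logarithmic derivative of $(v-1)^hp/r$ vanishes to order at least $h-1$ at $v=-1$.
\end{enumerate}
There are exactly two such pairs, and in both the polynomial $r$ is not real.
\end{lm}

\begin{proof}
For $0\le n<h$ define real polynomials
\[ A_n(v)=\int_{-v}^{-1}(1-t^2)^n(v+t)^{h-n-1}\,dt,\qquad I_n(v)=\int_{-1}^{1}(1-t^2)^n(v+t)^{h-n-1}\,dt . \]
They have the following properties.
\begin{itemize}
\item $(v-1)^h$ divides $A_n$, and $(v+1)^h$ divides $A_n+I_n$. This is seen by rescaling the intervals $[-v,-1]$ and $[-v,1]$.
\item $I_n$ has degree $h-n-1$ and positive leading coefficient. It is even or odd, and $I_n(-1)\ne0$.
\item $A_n$ has degree $h+n$, and its leading coefficient has sign $(-1)^n$. For $n\ge1$ the coefficient of $v^{h+n-1}$ is zero. Indeed, the integral from $-v$ to $0$ has the parity of $h+n$, and the integral from $-1$ to $0$ has degree $h-n-1$.
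\end{itemize}

Let $U$ be the space of pairs $(A,I)$ of polynomials of degrees at most $h+m$ and $h-m$ such that $(v-1)^h$ divides $A$ and $(v+1)^h$ divides $A+I$. For $(A,I)\in U$ and $n\in\{m-1,m\}$, the polynomial $AI_n-A_nI$ has degree at most $2h$ and is divisible by $(v^2-1)^h$. So it is a constant multiple of $(v^2-1)^h$. The two constants determine $(A,I)$, since $A_mI_{m-1}-A_{m-1}I_m$ has degree $2h$ and is therefore non-zero. Hence $(A_m,I_m)$ and $(A_{m-1},I_{m-1})$ form a basis of $U$.

Condition (ii) says that $((v-1)^hp,\lambda r)\in U$ for some $\lambda\ne0$. Comparing degrees, this pair is proportional to
\[ (A_m+\tau A_{m-1},\ I_m+\tau I_{m-1}) \]
for some $\tau\neq0$. By the properties above, the roots of the first entry sum to $\kappa\tau$ and those of the second sum to $-\kappa'/\tau$, where $\kappa$ and $\kappa'$ are positive constants. So (i) becomes
\[ \tau^2=-\kappa'/\kappa . \]
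Both solutions are non-real. For them the second entry does not vanish at $-1$. Neither does the first, since the two entries sum to zero there. So both solutions give pairs $(p,r)$ as required. The roots of $r$ have the non-real sum $-\kappa'/\tau$.
\end{proof}

\begin{prop}\label{prop-elliptic}
Among real elliptic curves with three real points $P_+,P_-,Q$, and with either given number of ovals, there is a non-empty open set on which the following holds. For all $1\le m<h\le g$, the two pencils with labels $(h,h,2m)$ are non-real.
\end{prop}

\begin{proof}
Let $E=\CC/\Lambda$, where $\Lambda$ is stable under conjugation. Both numbers of ovals arise in this way. Let $\omega$ generate $\Lambda\cap\RR$. Put $Q=\omega/2$ and $P_\pm=\pm\varepsilon$, with $\varepsilon>0$ small.

Fix $h$ and $m$. Let $p$ and $r$ be monic polynomials, with roots $x_i$ and $y_l$, that are close to a solution of Lemma~\ref{lm-pade} and satisfy (i). Since $2mQ\in\Lambda$, condition (i) and Abel's theorem give an elliptic function $f$ with divisor
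\[ h[\varepsilon]+\sum_i[\varepsilon x_i]-\sum_l[\varepsilon y_l]-2m[Q]. \]
Its logarithmic derivative is the corresponding signed sum of translates of the Weierstrass function $\zeta$, plus a constant that depends only on $\Lambda$ and $m$. The function $\zeta(u)-1/u$ is holomorphic at $0$. Therefore, near $v=-1$,
\[ \frac{d}{dv}\log f(\varepsilon v)=\frac{d}{dv}\log\frac{(v-1)^hp}{r}+\varepsilon R, \]
where $R$ is holomorphic in $v$, in $\varepsilon$, and in the coefficients of $p$ and $r$.

The pencil defined by $f$ has degree $h+m$, index at least $h$ at $P_+$, and index $2m$ at $Q$. It has index at least $h$ at $P_-$ when the left side vanishes to order $h-1$ at $v=-1$. Together with (i), this is a system of $h$ holomorphic equations in the $h$ coefficients of $p$ and $r$. At $\varepsilon=0$ it has an isolated solution with $r$ non-real, by Lemma~\ref{lm-pade}.

An isolated solution of a square holomorphic system persists under small perturbations, and the nearby solutions are again isolated. So for small $\varepsilon$ there is an isolated solution with $r$ non-real. The member of this pencil through $Q$ is $\sum_l[\varepsilon y_l]+2m[Q]$, which is not real. Hence the pencil is not real.

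There are finitely many pairs $(h,m)$, so one value of $\varepsilon$ serves for all of them. By the same persistence argument, these non-real pencils survive small real changes of $(E;P_+,P_-,Q)$. On a general such curve there are just two pencils with labels $(h,h,2m)$. They are therefore the non-real pencil and its conjugate.
\end{proof}

We call a curve as in Proposition~\ref{prop-elliptic} an \emph{elliptic block}.

\subsection{Case-work}
All nodes below are real, except those at the tails of rational blocks. Let $t$ be the number of real elliptic components with two ovals. By \eqref{eq-ovals} a smoothing has $s=t+1$ ovals. It is separating if and only if no real elliptic component has just one oval.

\subsubsection{The maximum}
For a non-separating type, take a chain of $g$ real elliptic curves, of which $s-1$ have two ovals. For a separating type, take a chain of $s-1$ real elliptic curves with two ovals and $(g+1-s)/2$ narrow rational blocks. An unused marked point at an end of the chain has label $1$. Given the labels, the pencil on each real component is either unique, or real by Lemma~\ref{lm-rational}. So all $C_k$ limit pencils are real. This proves Theorem~\ref{thm-range}(a).

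\subsubsection{The minimum for non-separating types, and for separating types with many ovals}
We construct real pointed curves $Y_i$ of genus $2^i-1$, for $2^i\le g$, with the following property:
\begin{equation}\label{eq-star}\tag{$\star$}
\text{$Y_i$ has exactly one real limit pencil, and its label is $2^i$.}
\end{equation}
Let $Y_1$ be a real elliptic curve with a real point. To obtain $Y_{i+1}$, attach a curve $Y_i$ at each of the points $P_\pm$ of an elliptic block, and mark $Q$. The two attached curves need not be equal. A real limit pencil has label $h=2^i$ at both $P_\pm$. By Proposition~\ref{prop-elliptic} its label at $Q$ is $2h$, and there is one such pencil. So \eqref{eq-star} holds by induction.

There is a second choice for $Y_2$. Attach a real elliptic tail at the point $0$ of a wide rational block, and mark $\infty$. The label at $\infty$ is $2$ or $4$, and Lemma~\ref{lm-rational} excludes $2$. So \eqref{eq-star} holds for this choice too.

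Let $2^J\le g<2^{J+1}$, so that $J\ge2$, and put $g'=g+1-2^J$. This number is odd, and $1\le g'\le2^J-1$. Attach to $Y_J$ a real pointed chain of genus $g'$, made of real elliptic curves and rational blocks. A real limit pencil on the union has label $2^J$ at the new node. The chain only allows labels up to $g'+1$, and it allows that label exactly once. Now $g'+1=2^J$ if and only if $k+1=2^J$. So the union has one real limit pencil if $k+1$ is a power of $2$, and none otherwise. Since $C_k$ is odd exactly when $k+1$ is a power of $2$, this is the least value that parity permits.

It remains to see which types occur. If we use no rational blocks, then there are $g$ real elliptic components, and each may have one or two ovals. This gives all non-separating types.

If all real elliptic components have two ovals, then $t=g$ without rational blocks, and each rational block lowers $t$ by $2$. We may use up to $2^{J-2}$ of them in $Y_J$, one for each copy of $Y_2$, and up to $(g'-1)/2$ in the chain. So $t$ takes all even values from $2^{J-1}$ to $g$. This gives all separating types with $s>2^{J-1}$, and $2^{J-1}$ is the largest power of $2$ that is at most $k$.

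\subsubsection{The minimum for separating types with $s\ge3$ and $k$ even}
Take a chain that begins and ends with a real elliptic tail and has $k-1$ links of genus $2$ in between. A link is one of the following:
\begin{itemize}
\item a wide rational block;
\item an elliptic block, joined to its neighbours at $P_\pm$, with a real elliptic tail at $Q$.
\end{itemize}
Let all real elliptic components have two ovals. If $n$ links are of the second kind, then $s=3+2n$. So every separating type with $s\ge3$ occurs.

The first and last labels along the chain are $2$. Across a link the label changes by $0$ or $\pm2$, so all these labels are even. A real limit pencil cannot have equal labels on the two sides of a link. For links of the first kind this is Lemma~\ref{lm-rational}, and for the second kind it is Proposition~\ref{prop-elliptic} with $m=1$. So a real limit pencil gives a walk from $2$ to $2$ with $k-1$ steps $\pm2$. As $k-1$ is odd, there is no such walk, and $N(X)=0$. This finishes the proof of Theorem~\ref{thm-range}(c). \qed

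\subsection*{Conclusion}
For odd $k$, the last construction has one real limit pencil for each Dyck path of length $k-1$. So for the separating types that Theorem~\ref{thm-range} leaves open, the minimum is at most $C_{(k-1)/2}$. This is the lower bound of \cite{EG1} for real rational functions with prescribed critical points. Part (c) shows that this bound does not extend to non-separating curves, nor to separating curves with many ovals. We do not know whether it holds for separating curves with few ovals.

\end{document}
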